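\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{corregular}{Corollary \ref{cor:regular}}
\newtheorem*{corcomm}{Corollary \ref{cor:commutative}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\let\epsilon\varepsilon
\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathcal{K}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
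\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\re}{Re}

\title[Cuntz comparison and Kuiper's theorem]{Cuntz comparison and Kuiper's theorem for bounded module maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of whether the group of all invertible bounded module maps on the standard Hilbert module $\ell^2(A)$, adjointable or not, is contractible in norm. We show that it is whenever $A$ is $\sigma$-unital, has $\omega$-comparison, and has stably finite simple quotients. This covers all separable $C^*$-algebras of finite decomposition rank. The same conclusion holds for unital algebras of finite stable rank, and for $C(X)$ when $X$ is weakly infinite-dimensional. The proofs go through a kernel property of Troitsky's type, and we determine exactly which algebras have this property among the $\sigma$-unital algebras with $\omega$-comparison and among the unital commutative algebras. The contractibility problem for the remaining algebras is not settled here.
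\end{abstract}

\maketitle

\section{Introduction}

Kuiper \cite{Kuiper} proved that the invertible operators on an infinite-dimensional Hilbert space form a contractible group. His theorem is the reason why Hilbert space bundles are trivial, and why Fredholm operators classify $K$-theory. Index theory with coefficients in a $C^*$-algebra $A$ calls for a version in which the Hilbert space is replaced by the standard Hilbert module $H_A=\ell^2(A)$. For the group of \emph{adjointable} invertible operators such a version is available whenever $A$ is $\sigma$-unital. See \cite{Kasimov}, \cite{Troitsky86}, \cite{Mingo} and \cite{CH}.

A bounded module map on $H_A$ need not have an adjoint, however. So there is a second, larger group to consider: the group $\GL(H_A)$ of all automorphisms of $H_A$ as a Banach module. It can also be described as the invertible group of the left multiplier algebra of $A\otimes\K$. The problem of its contractibility was taken up by Troitsky \cite{Troitsky99}; see also \cite[Chapter 7]{MT}. He isolated a sufficient condition on $A$, called property (K), and obtained positive answers for algebras of compact operators and for algebras of functions on finite-dimensional manifolds. We do not know of any more general published result.

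The difficulty is easy to locate. Given an operator $T$, Kuiper chooses two orthonormal sequences $(v_n)$ and $(w_n)$, one vector at a time, so that $Tv_n$ is nearly orthogonal to $w_j$ for all $j$ and $n$. When $j\geq n$ it is enough to take $w_j$ far out. When $j<n$ and $T$ is adjointable, it is enough to take $v_n$ far out, because
\[
\ip{w_j}{Tv_n}=\ip{T^*w_j}{v_n}.
\]
If there is no adjoint, the functional $\ip{w_j}{T\,\cdot\,}$ may have full norm on every tail of $H_A$, and $v_n$ has to be found in its approximate kernel. That kernel has finite codimension in a suitable sense, but this alone does not provide it with a unit vector. Whether a large module contains a small one is a question about the Cuntz semigroup of $A$, and treating it as such leads to our main result.

\begin{thmmain}
Let $A$ be a $\sigma$-unital $C^*$-algebra which satisfies one of the following conditions:
\begin{enumerate}[\rm(a)]
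\item $A$ has $\omega$-comparison, and every simple quotient of $A$ is stably finite.
\item $A$ has stable rank one.
\item $A$ is unital and weakly infinite-dimensional; for instance, $A$ is unital and of finite stable rank.
\end{enumerate}
Then $A$ has the kernel property, and $\GL(H_A)$ is contractible in the norm topology.
\end{thmmain}

The terms are defined in Section \ref{sec:prelims}. The kernel property is a form of Troitsky's property (K), and the passage from it to contractibility follows Kuiper and Troitsky. Our contribution is to decide when the property holds. The main work is in case (a), where the algebra may have no projections at all, and may have purely infinite ideals.

Section \ref{sec:applications} contains several consequences. The first concerns the regularity conditions of the classification programme.

\begin{corregular}
Let $A$ be a separable $C^*$-algebra whose simple quotients are stably finite. If $A$ has finite nuclear dimension, or is $\JS$-stable, then $\GL(H_A)$ is contractible. In particular this holds for every separable $C^*$-algebra of finite decomposition rank, and for every separable type $\mathrm{I}$ $C^*$-algebra of finite nuclear dimension.
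\end{corregular}

The condition on simple quotients is necessary for the kernel property (Corollary \ref{cor:sharp}). For commutative algebras the dividing line turns out to be a classical one from dimension theory.

\begin{corcomm}
For a compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is weakly infinite-dimensional.
\item $C(X)$ has property {\rm (K)}.
\item For every bounded module map $T$ on $H_{C(X)}$ and every $\delta>0$ there are adjointable isometries $v$ and $w$ on $H_{C(X)}$ with $\|w^*Tv\|<\delta$.
\end{enumerate}
When these conditions hold, $\GL(H_{C(X)})$ is contractible.
\end{corcomm}

These results fall short of a solution for every coefficient algebra. Over the Hilbert cube, for example, they show that Kuiper's two sequences cannot be chosen, but they do not decide whether the group is contractible.

\section{Preliminaries from module theory and dimension theory}\label{sec:prelims}

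Our general references are \cite{Lance} and \cite{MT} for Hilbert modules, and \cite{Engelking} for dimension theory.

\subsection{Bounded module maps}\label{subsec:modules}

We write $x_n$ for the $n$th coordinate of $x\in H_A$, and $e_na$ for the vector whose only nonzero coordinate is an $a\in A$ in position $n$. Let $\End(H_A)$ be the Banach algebra of bounded $A$-linear maps on $H_A$, so that $\GL(H_A)$ is its invertible group. The word \emph{compact}, applied to an operator, refers to the algebra $\K(H_A)\cong A\otimes\K$.

Every bounded module map $T$ between Hilbert modules satisfies
\begin{equation}\label{eq:Paschke}
\ip{Tx}{Tx}\leq \|T\|^2\ip{x}{x},
\end{equation}
by \cite{Paschke}. Hence the direct sum of countably many copies of $T$ is bounded, with norm $\|T\|$. Composition with compact operators identifies $\End(H_A)$ with the left multiplier algebra $\LM(A\otimes\K)$; see \cite{Lin}.

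We shall use two stabilisation theorems \cite[Chapters 6 \& 7]{Lance}. If $E$ is a countably generated Hilbert $A$-module, then $E\oplus H_A\cong H_A$. If in addition $E$ is full and $A$ is $\sigma$-unital, then $\ell^2(E)\cong H_A$.

\subsection{The kernel property}

\begin{definition}\label{def:kernel}
A $C^*$-algebra $A$ has the \emph{kernel property} if for all $T\in\End(H_A)$, $\kappa\in\K(H_A)$, $c\in A_+$ and $\epsilon>0$ there is an $x\in H_A$ with
\[
\|\ip{x}{x}-c\|<\epsilon\qquad\text{and}\qquad \|\kappa Tx\|<\epsilon .
\]
A unital $C^*$-algebra $A$ has \emph{property} (K) if for every bounded module map $f:H_A\to A$ and every $\epsilon>0$ there is an $x\in H_A$ with $\ip{x}{x}=1$ and $\|f(x)\|<\epsilon$ (cf.\ \cite{Troitsky99}).
\end{definition}

\begin{lemma}\label{lem:K}
For unital $C^*$-algebras the two properties are equivalent.
\end{lemma}

\begin{proof}
To obtain (K) from the kernel property, take $T=e_1f(\,\cdot\,)$ and $c=1$, let $\kappa$ be the projection onto the first coordinate, and replace $x$ by $x\ip{x}{x}^{-1/2}$.

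Now assume (K), and let $f:H_A\to A$ and $\epsilon>0$ be given. Composing $f$ with a shift, we may take the vector in (K) to lie in any prescribed tail of $H_A$. By truncating and renormalising we may take it to be finitely supported. So there are vectors $\xi_n$ with disjoint supports, $\ip{\xi_n}{\xi_n}=1$ and $\|f(\xi_n)\|<2^{-n}\epsilon$. The module map $S$ given by $Se_n=\xi_n$ preserves inner products, and $\|fS\|\leq\epsilon$. Given functionals $f_1,\dots,f_r$, apply this to $f_1$ to get $S_1$, then to $f_2S_1$ to get $S_2$, and so on. The vector $x=S_1\cdots S_re_1$ satisfies $\ip{x}{x}=1$ and $\|f_i(x)\|\leq\epsilon$ for all $i$.

Let $P_r$ be the projection onto the first $r$ coordinates. We have shown that $\|P_rTx\|$ can be made arbitrarily small with $\ip{x}{x}=1$. Since $\kappa P_r\to\kappa$ in norm, vectors of the form $xc^{1/2}$ verify Definition \ref{def:kernel}.
\end{proof}

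\subsection{Cuntz comparison}\label{subsec:Cuntz}

For positive $a,b\in A\otimes\K$ one writes $a\precsim b$ if $r_n^*br_n\to a$ for some sequence $(r_n)$. The resulting equivalence classes $[a]$ form an ordered semigroup $\Cu(A)$ under direct sum. Let $\her(b)$ denote the hereditary subalgebra generated by $b$. The following facts are standard; see \cite[Section 2]{KR}.
\begin{enumerate}[\rm(C1)]
\item $[d^*d]=[dd^*]$, $[a^t]=[a]$ for $t>0$, and $[a+b]\leq[a]+[b]$.
\item If $a\leq b$, or if $a\in\her(b)$, then $[a]\leq[b]$.
\item If $a\precsim b$ and $\epsilon>0$, then there is a $d$ with $d^*d=(a-\epsilon)_+$ and $dd^*\in\her(b)$.
\item If $a$ lies in the closed ideal generated by $b$, and $\epsilon>0$, then $[(a-\epsilon)_+]\leq r[b]$ for some integer $r$.
\end{enumerate}

Write $[a]<_s[b]$ if $(N+1)[a]\leq N[b]$ for some $N\geq1$. Following Ortega, Perera and R{\o}rdam \cite{OPR}, we say that $A$ has \emph{$\omega$-comparison} if, whenever $[a]<_s[b_n]$ for all $n\geq 1$, and $\epsilon>0$, there is a $p$ with
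\[
(a-\epsilon)_+\precsim b_1\oplus\dots\oplus b_p .
\]
Algebras of finite nuclear dimension have this property, by a theorem of Robert \cite{Robert}. So do the algebras that absorb the Jiang--Su algebra $\JS$, since for these $[a]<_s[b]$ implies $[a]\leq[b]$, by a theorem of R{\o}rdam \cite{Rordam}. We shall also need the following cancellation theorem of R{\o}rdam and Winter.

\begin{theorem}\label{thm:RW}\cite[Theorem 4.3]{RW}.
Let $A$ have stable rank one, and let $a$, $b$ and $c$ be positive matrices over $A$. If $[a]+[c]\leq[b]+[(c-\epsilon)_+]$ for some $\epsilon>0$, then $[a]\leq[b]$.\hfill\qed
\end{theorem}

A simple $C^*$-algebra $B$ will be called \emph{stably finite} if $B\otimes\K$ contains no infinite projection.

\subsection{Weak infinite-dimensionality}

Let $X$ be a compact Hausdorff space. A \emph{partition} between disjoint closed sets $F,G\subseteq X$ is a closed set whose complement is the disjoint union of an open set containing $F$ and an open set containing $G$. The space $X$ is \emph{weakly infinite-dimensional} if every sequence of pairs of disjoint closed sets admits a sequence of partitions with empty intersection. Finite-dimensional compacta are included, as are all compact metric spaces which are countable unions of finite-dimensional subspaces. The Hilbert cube is not. See \cite[Chapter 6]{Engelking}.

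Rieffel's stable rank \cite{Rieffel} suggests a noncommutative version of this notion.

\begin{definition}\label{def:wid}
A unital $C^*$-algebra $A$ is \emph{weakly infinite-dimensional} if for every sequence $(a_n)$ in $A$, bounded or not, there are an integer $N$ and elements $b_1,\dots,b_N\in A$ with
\[
\|a_n-b_n\|\leq1\quad(n\leq N)\qquad\text{and}\qquad b_1A+\dots+b_NA=A.
\]
\end{definition}

By rescaling the $a_n$, the bound $1$ may be replaced by any sequence of positive numbers $\epsilon_n$. If $A$ has stable rank at most $N$, then the $N$-tuples generating $A$ as a right ideal are dense in $A^N$, and so $A$ is weakly infinite-dimensional.

\begin{lemma}\label{lem:wid}
If $X$ is weakly infinite-dimensional, then so is $C(X)$.
\end{lemma}

\begin{proof}
Given $a_n\in C(X)$, put $F_n=\{\re a_n\leq-\frac12\}$ and $G_n=\{\re a_n\geq\frac12\}$. By hypothesis and compactness there are an $N$, and disjoint open sets $U_n\supseteq F_n$ and $V_n\supseteq G_n$, such that the sets $U_n\cup V_n$ with $n\leq N$ cover $X$. Choose closed sets $K_n\subseteq U_n\cup V_n$ which still cover $X$. The sets $K_n\cap U_n$ and $K_n\cap V_n$ are closed, so there are continuous functions $c_n:X\to[-\frac12,\frac12]$ equal to $-\frac12$ on $F_n\cup(K_n\cap U_n)$ and to $\frac12$ on $G_n\cup(K_n\cap V_n)$.

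Let $t_n$ be the truncation of $\re a_n$ to $[-\frac12,\frac12]$, and set $b_n=a_n-t_n+c_n$. Then $\|a_n-b_n\|\leq1$, and $\re b_n$ has the same sign as $c_n$ at every point. Thus $b_1,\dots,b_N$ have no common zero.
\end{proof}

\section{Contractibility of the general linear group}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A$ be a $\sigma$-unital $C^*$-algebra which satisfies one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $A$ has $\omega$-comparison, and every simple quotient of $A$ is stably finite.
\item $A$ has stable rank one.
\item $A$ is unital and weakly infinite-dimensional; for instance, $A$ is unital and of finite stable rank.
\end{enumerate}
Then $A$ has the kernel property, and $\GL(H_A)$ is contractible in the norm topology.
\end{theorem}

The proof uses three lemmas. The first is a rank--nullity inequality for maps that need not be adjointable.

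\begin{lemma}\label{lem:nullity}
Let $h,a\in A_+$, let $f:A^m\to A^k$ be a bounded module map with range in $(\ol{aA})^k$, and let $\epsilon>0$. There is a $b\in M_m(A)_+$ such that
\[
m[h]\leq[b]+k[a],\qquad\text{and}\qquad \|f(x)\|\leq\epsilon\|x\|\quad\text{for all }x\in\ol{bA^m}.
\]
\end{lemma}

\begin{proof}
Put $D=h\oplus\dots\oplus h\in M_m(A)$, and let $F$ be the $k\times m$ matrix over $A$ whose columns are the vectors $f(e_lh)$. Then $f(Dx)=Fx$ for all $x\in A^m$. The entries of $F$ lie in $\ol{aA}$, so $FF^*\in M_k(\her(a))$ and $[F^*F]\leq k[a]$. Define
\[
d=\epsilon^2D^2-F^*F,\qquad y=d_+,\qquad b=Dy^2D .
\]
Since $\epsilon^2D^2\leq y+F^*F$ we have $m[h]\leq[y]+k[a]$. Since $y^3=ydy\leq\epsilon^2yD^2y$ we have $[y]\leq[yD^2y]=[b]$. This proves the first assertion.

For $\xi\in A^m$, the inequality $ydy\geq0$ gives
\[
\ip{f(Dy\xi)}{f(Dy\xi)}=\xi^*yF^*Fy\xi\leq\epsilon^2\ip{Dy\xi}{Dy\xi}.
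\]
As $b=(Dy)(Dy)^*$, the vectors $Dy\xi$ are dense in $\ol{bA^m}$.
\end{proof}

The second lemma shows that the element $b$ is full once $m$ is large. This is where finiteness enters.

\begin{lemma}\label{lem:full}
Suppose that every simple quotient of $A$ is stably finite. Let $h\in A$ be strictly positive, let $\eta>0$, and put $a=(h-\eta)_+$. If $b$ is a positive matrix over $A$ with
\[
2k[h]\leq[b]+k[a]
\]
for some $k\geq1$, then $b$ is full in $A\otimes\K$.
\end{lemma}

\begin{proof}
If not, then $b$ vanishes in some nonzero quotient $B$ of $A$. We keep the names $h$ and $a$ for their images, so that
\begin{equation}\label{eq:infinite}
2k[h]\leq k[a]\qquad\text{in }\Cu(B).
\end{equation}
It follows that $a$ is nonzero in each nonzero quotient of $B$. Hence $h$ is at distance greater than $\eta$ from each proper closed ideal of $B$, and the union of a chain of such ideals is never dense. So $B$ has a maximal closed ideal, and we may assume that $B$ is simple.

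We claim that $B\otimes\K$ contains a nonzero projection. Let $D=h\oplus\dots\oplus h\in M_k(B)$, so that \eqref{eq:infinite} reads $D\oplus D\precsim(D-\eta)_+\oplus0$. By (C3) there is a $d\in M_2(M_k(B))$ with
\[
d^*d=(D-\tfrac\eta2)_+\oplus(D-\tfrac\eta2)_+\qquad\text{and}\qquad dd^*\in\her\bigl((D-\eta)_+\oplus0\bigr).
\]
Let $\phi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\frac{3\eta}{4}]$ and to $1$ on $[\eta,\infty)$. Multiplying $d$ on the right by a continuous function of $d^*d$, we obtain an element $x$ with
\[
x^*x=\phi(D)\oplus\phi(D)\qquad\text{and}\qquad xx^*\in\her\bigl((D-\eta)_+\oplus0\bigr).
\]
Then $(x^*x)x=x$. As in the work of Blackadar and Cuntz on scaling elements \cite{BC}, it follows that $s=x+(1-x^*x)^{1/2}$ is an isometry in the unitisation of $M_{2k}(B)$. So $p=1-ss^*$ is a projection in $M_{2k}(B)$. The second block row of $x$ is zero, and therefore the lower right block of $p$ is $\phi(D)$. This is nonzero because $\|h\|>\eta$, and the claim is proved.

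Since $B$ is simple, (C4) gives integers $n,r\geq1$ with $[p]\leq n[h]$ and $[a]\leq r[p]$. Iterating \eqref{eq:infinite}, and using $[a]\leq[h]$, we find that $N[h]\leq k[a]$ for every $N$. If $q$ is the direct sum of $kr$ copies of $p$, then
\[
2[q]\leq 2krn[h]\leq k[a]\leq[q].
\]
Thus $q$ is an infinite projection in $B\otimes\K$, contrary to our hypothesis.
\end{proof}

The third lemma is Kuiper's inductive construction, arranged so that it works without a unit.

\begin{lemma}\label{lem:corner}
Let $A$ be a $\sigma$-unital $C^*$-algebra with the kernel property. For every norm-compact set $\mathcal F\subseteq\End(H_A)$ and every $\delta>0$ there are adjointable isometries $v$ and $w$ on $H_A$ with
\[
w^*v=0\qquad\text{and}\qquad\|w^*Tv\|<\delta\quad\text{for all }T\in\mathcal F .
\]
\end{lemma}

\begin{proof}
By compactness we may assume that $\mathcal F=\{T_1,\dots,T_r\}$ is finite. Let $0=u_0\leq u_1\leq\cdots$ be an approximate unit of positive contractions for $A$. Enumerate the pairs $\bigl(i,(u_l-u_{l-1})^{1/2}\bigr)$, for $i,l\geq1$, as a sequence $(i(n),c_n)$. Then
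\begin{equation}\label{eq:frame}
\sum_n y_{i(n)}^*c_n^2\,y_{i(n)}=\ip{y}{y}\qquad(y\in H_A),
\end{equation}
with convergence in norm.

We shall choose integers $0=m_0<m_1<\cdots$, and vectors $\xi_n\in H_A$ supported strictly between $m_{n-1}$ and $m_n$, so that
\begin{gather}
\|\ip{\xi_n}{\xi_n}-c_n^2\|<2^{-n-1},\label{eq:norms}\\
\|c_j\,(T\xi_n)_{m_j}\|<2^{-j-n-1}\delta\qquad(j,n\geq1,\ T\in\mathcal F).\label{eq:entries}
\end{gather}
Suppose that $\xi_j$ and $m_j$ have been chosen for $j<n$. Let $S$ be the shift by $m_{n-1}$ places, and let $\kappa$ be the compact diagonal operator which has $c_j$ in position $m_j$, for $j<n$, and zeros elsewhere. Identify $H_A^r$ with $H_A$, and apply the kernel property to the map $x\mapsto(T_1Sx,\dots,T_rSx)$, the compact operator $\kappa\oplus\dots\oplus\kappa$, and the element $c_n^2$. The resulting vector $x$ may be taken to be finitely supported. For small enough $\epsilon$, the vector $\xi_n=Sx$ satisfies \eqref{eq:norms}, and satisfies \eqref{eq:entries} for $j<n$. Now choose $m_n$ beyond the support of $\xi_n$, and so large that $\|(T\xi_l)_{m_n}\|<2^{-n-l-1}\delta$ for all $l\leq n$ and all $T\in\mathcal F$. This completes the induction.

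Define adjointable operators
\[
w_Ny=\sum_{n\leq N}e_{m_n}c_ny_{i(n)}\qquad\text{and}\qquad v_Ny=\sum_{n\leq N}\xi_ny_{i(n)} .
\]
The terms of each sum have disjoint supports. By \eqref{eq:frame}, the $w_N$ converge pointwise to a map $w$ which preserves inner products. By \eqref{eq:frame} and \eqref{eq:norms}, the $v_N$ are uniformly bounded and converge pointwise to a map $v_\infty$. Let $P_m$ be the projection onto the first $m$ coordinates. For $M>N$ we have
\[
v_M^*-v_N^*=v_M^*(P_{m_M}-P_{m_N}),
\]
and likewise for $w$. So the adjoints converge pointwise too, and $w$ and $v_\infty$ are adjointable. We have $w^*v_\infty=0$, and \eqref{eq:norms} gives $\|v_\infty^*v_\infty-1\|\leq\frac12$. Finally,
\[
w_M^*Tv_Ny=\sum_{j\leq M}\sum_{n\leq N}e_{i(j)}\,c_j(T\xi_n)_{m_j}\,y_{i(n)},
\]
so \eqref{eq:entries} gives $\|w^*Tv_\infty\|\leq\delta/2$ for $T\in\mathcal F$. Take $v=v_\infty(v_\infty^*v_\infty)^{-1/2}$.
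\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusion of Lemma \ref{lem:corner} implies that $\GL(H_A)$ is contractible; this is shown in the appendix. So it is enough to establish the kernel property in each of the three cases.

We treat (a) and (b) together. Let $T$, $\kappa$ and $c$ be as in Definition \ref{def:kernel}, and let $\delta>0$. Fix a strictly positive element $h\in A$. There are $\eta>0$, $k\geq1$, and a positive contraction $u$ in the hereditary subalgebra generated by $a=(h-\eta)_+$, such that
\[
\|\kappa-\kappa U\|<\delta\qquad\text{and}\qquad\|c-c'\|<\delta .
\]
Here $c'=c^{1/2}u^2c^{1/2}$, and $U$ is the diagonal operator with $u$ in its first $k$ positions and zeros elsewhere. Note that $[c']\leq[a]$, and that the map $f=UT$ takes values in $(\ol{aA})^k$.

Put $m=2k+2$, and cut $H_A$ into consecutive blocks, each a copy of $A^m$. Lemma \ref{lem:nullity}, applied to the restriction of $f$ to the $n$th block, gives $b_n\in M_m(A)_+$ with
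\begin{equation}\label{eq:blocks}
m[h]\leq[b_n]+k[a],
\end{equation}
such that $f$ has norm at most $2^{-n}\delta$ on the submodule $E_n=\ol{b_nA^m}$ of that block. We claim that
\begin{equation}\label{eq:claim}
(c'-\delta)_+\precsim b_1\oplus\dots\oplus b_p\qquad\text{for some }p .
\end{equation}

In case (b), \eqref{eq:blocks} gives $[h]+k[h]\leq[b_1]+k[(h-\eta)_+]$. Theorem \ref{thm:RW} then gives $[h]\leq[b_1]$, which implies \eqref{eq:claim}.

In case (a), fix $n$. By \eqref{eq:blocks} and Lemma \ref{lem:full} the element $b_n$ is full, so by (C4) we have $[a]\leq r[b_n]$ for some $r$, which may depend on $n$. From \eqref{eq:blocks} we also have $(k+2)[a]\leq[b_n]+k[a]$. Induction on $j$ yields
\[
(k+2j)[a]\leq j[b_n]+k[a]\leq(j+kr)[b_n]\qquad(j\geq1).
\]
For $j=kr+1$ we have $k+2j>j+kr$. Thus $[a]<_s[b_n]$, and therefore $[c']<_s[b_n]$, for every $n$. Now \eqref{eq:claim} follows from $\omega$-comparison.

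By \eqref{eq:claim} and (C3) there is a column $x\in A^{mp}$ with $x^*x=(c'-2\delta)_+$ and $xx^*\in\her(b_1\oplus\dots\oplus b_p)$. The second condition means that $x\in E_1\oplus\dots\oplus E_p$, and so $\|f(x)\|\leq\delta\|x\|$. Since $\|x\|\leq\|c\|^{1/2}$, we conclude that
\[
\|\ip{x}{x}-c\|<3\delta\qquad\text{and}\qquad\|\kappa Tx\|\leq\delta\,(\|\kappa\|+\|T\|)\,\|c\|^{1/2}.
\]
As $\delta$ was arbitrary, $A$ has the kernel property.

In case (c) it suffices, by Lemma \ref{lem:K}, to verify property (K). Let $f:H_A\to A$ and $\epsilon>0$ be given, and put $a_n=f(e_n)$. By Definition \ref{def:wid} there are an $N$ and elements $b_n,s_n\in A$ with
\[
\|a_n-b_n\|\leq2^{-n}\epsilon\quad(n\leq N)\qquad\text{and}\qquad\sum_{n\leq N}b_ns_n=1 .
\]
The functional $f'(y)=f(y)+\sum_{n\leq N}(b_n-a_n)y_n$ satisfies $\|f-f'\|<\epsilon$, and it vanishes on
\[
\xi=e_{N+1}-\sum_{n\leq N}e_ns_na_{N+1}.
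\]
Since $\ip{\xi}{\xi}\geq1$, we may put $x=\xi\ip{\xi}{\xi}^{-1/2}$. Then $\ip{x}{x}=1$ and $f'(x)=0$, so $\|f(x)\|<\epsilon$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Regular $\boldsymbol{C^*}$-algebras}

\begin{corollary}\label{cor:regular}
Let $A$ be a separable $C^*$-algebra whose simple quotients are stably finite. If $A$ has finite nuclear dimension, or is $\JS$-stable, then $\GL(H_A)$ is contractible. In particular this holds for every separable $C^*$-algebra of finite decomposition rank, and for every separable type $\mathrm{I}$ $C^*$-algebra of finite nuclear dimension.
\end{corollary}

\begin{proof}
Both hypotheses imply $\omega$-comparison (Section \ref{subsec:Cuntz}), so Theorem \ref{thm:main}(a) applies. Decomposition rank dominates nuclear dimension. Its finiteness passes to quotients and stabilisations, and implies quasidiagonality \cite{KW}, which rules out infinite projections. Lastly, the simple quotients of a type $\mathrm{I}$ algebra are algebras of compact operators.
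\end{proof}

In the presence of $\omega$-comparison the kernel property has an exact description.

\begin{corollary}\label{cor:sharp}
A $\sigma$-unital $C^*$-algebra with $\omega$-comparison has the kernel property if and only if all of its simple quotients are stably finite.
\end{corollary}

\begin{proof}
One direction is in Theorem \ref{thm:main}. For the other, let $\pi:A\to B$ be a simple quotient, and suppose that $p\in\K(H_B)$ is an infinite projection. By simplicity $p$ dominates infinitely many mutually orthogonal projections equivalent to itself \cite{Cuntz}. So $\ell^2(pH_B)$ embeds isometrically in $pH_B$. The module $pH_B$ is full, whence $\ell^2(pH_B)\cong H_B$. We thus obtain an isometric map $T\in\End(H_B)$ with $pT=T$.

Brown \cite{Brown} has shown that a surjection of $\sigma$-unital $C^*$-algebras induces a surjection of left multiplier algebras. So $T$ lifts to some $\widetilde T\in\End(H_A)$. Lift $p$ to $\kappa\in\K(H_A)$, and choose $c\in A_+$ with $\|\pi(c)\|=1$. Write $\pi$ also for the induced map $H_A\to H_B$. If $\|\ip{x}{x}-c\|<\frac12$, then
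\[
\|\kappa\widetilde Tx\|\geq\|pT\pi(x)\|=\|\pi(x)\|\geq2^{-1/2}.
\]
Hence $A$ does not have the kernel property.
\end{proof}

\subsection{Amenable groups and their actions}

\begin{corollary}\label{cor:amenable}
Let a countable amenable group $G$ act on a compact metrisable space $X$. If $A=C(X)\rtimes G$ has $\omega$-comparison, then $\GL(H_A)$ is contractible.
\end{corollary}

\begin{proof}
The subgroup $\Gamma$ of the unitary group of $A$ generated by $G$ and by the unitaries of $C(X)$ is abelian-by-amenable, so it is amenable as a discrete group. Each simple quotient of $A$ therefore has a state which is invariant under conjugation by $\Gamma$. Since $\Gamma$ spans a dense subspace of $A$, this state is a trace. A simple unital $C^*$-algebra with a tracial state is stably finite, so Theorem \ref{thm:main}(a) applies.
\end{proof}

\begin{example}
Corollary \ref{cor:amenable} requires neither minimality nor freeness. It applies to $C(X)\rtimes\mathbb Z$ for every homeomorphism of a finite-dimensional compact metric space, and to $C^*(G)$ for every virtually polycyclic group $G$. Indeed, these algebras have finite nuclear dimension, by theorems of Hirshberg and Wu \cite{HW} and of Eckhardt and Wu \cite{EW} respectively.
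\end{example}

\subsection{Commutative algebras}

The negative half of the next result is a fixed-point argument on a weakly compact convex set. Arguments of this kind go back to the construction of nontrivial fields of Hilbert spaces by Dixmier and Douady \cite{DD}; see \cite{RRT} for a recent one.

\begin{corollary}\label{cor:commutative}
For a compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is weakly infinite-dimensional.
\item $C(X)$ has property {\rm (K)}.
\item For every bounded module map $T$ on $H_{C(X)}$ and every $\delta>0$ there are adjointable isometries $v$ and $w$ on $H_{C(X)}$ with $\|w^*Tv\|<\delta$.
\end{enumerate}
When these conditions hold, $\GL(H_{C(X)})$ is contractible.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:wid}, Theorem \ref{thm:main} and Lemma \ref{lem:K}, condition (a) implies (b) and the final assertion. By Lemmas \ref{lem:K} and \ref{lem:corner}, (b) implies (c).

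Suppose that (a) fails, and let $(F_n,G_n)$ be pairs of disjoint closed sets for which every sequence of partitions has a common point. Choose continuous functions $z_n:X\to[-1,1]$ equal to $-1$ on $F_n$ and to $1$ on $G_n$. Let $z=(z_n)$ be the resulting map from $X$ to the cube $Q=[-1,1]^{\mathbb N}$. If $y=(y_n):X\to[-\frac12,\frac12]^{\mathbb N}$ is continuous, then $\{z_n=y_n\}$ is a partition between $F_n$ and $G_n$. Consequently
\begin{equation}\label{eq:coincidence}
z(x)=y(x)\qquad\text{for some }x\in X .
\end{equation}

Let $C$ be the set of strictly upper-triangular operators on $\ell^2$ of norm at most $\frac12$. Listing the real and imaginary parts of the entries above the diagonal identifies $C$ with a compact convex subset of $[-\frac12,\frac12]^{\mathbb N}\subseteq Q$. The topology of $Q$ is induced by the Hilbert norm $(\sum_n2^{-n}t_n^2)^{1/2}$, and the nearest-point map for this norm is a continuous retraction $\rho:Q\to C$. Put $T=\rho\circ z$. This is a bounded operator-valued function on $X$ with continuous matrix entries and finitely supported columns. It therefore defines an element of $\End(H_{C(X)})$.

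Let $v$ and $w$ be adjointable isometries, and let $0<\epsilon<1$. Put $\xi=we_1$, and choose $k$ with $\|(1-P_k)\xi\|<\epsilon$. The operator $P_kv$ is compact, so for large $n$ the vector $\zeta=ve_n$ satisfies $\|P_k\zeta\|<\epsilon$. We regard $\xi$ and $\zeta$ as continuous maps from $X$ to the unit sphere of $\ell^2$. The rank-one operators
\[
y(x)=\tfrac12\,P_k\xi(x)\,\ip{(1-P_k)\zeta(x)}{\,\cdot\,}
\]
define a continuous map $y:X\to C$. At a point $x$ as in \eqref{eq:coincidence} we have $T(x)=\rho(y(x))=y(x)$, and so
\[
\|w^*Tv\|\geq|\ip{\xi(x)}{T(x)\zeta(x)}|=\tfrac12\|P_k\xi(x)\|^2\,\|(1-P_k)\zeta(x)\|^2\geq\tfrac12(1-\epsilon^2)^2 .
\]
Thus $\|w^*Tv\|\geq\frac12$ for all $v$ and $w$, and (c) fails.
\end{proof}

\begin{remark}
We do not know whether $\GL(H_{C(Q)})$ is contractible, or even connected, for the Hilbert cube $Q$. The obstruction in Corollary \ref{cor:commutative} disappears on tensoring with $\JS$. Every simple quotient of $C(Q)\otimes\JS$ is isomorphic to $\JS$, so Corollary \ref{cor:regular} applies to that algebra.
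\end{remark}

\section*{Appendix: From small corners to a contraction}

The following argument is in essence that of \cite{Kuiper}; cf.\ \cite{Mingo}, \cite{CH} and \cite{Troitsky99}. We write it out in a form that never takes the adjoint of an element of $\GL(H_A)$.

\begin{lemma*}
Let $A$ be a $\sigma$-unital $C^*$-algebra for which the conclusion of Lemma \ref{lem:corner} holds. Then $\GL(H_A)$ is contractible.
\end{lemma*}

\begin{proof}
The group is open in a Banach space, so it is contractible as soon as it is weakly contractible \cite{Palais}. It is therefore enough to deform a continuous map $g:Z\to\GL(H_A)$, with $Z$ compact, to the constant map $1$. All formulas below are read pointwise on $Z$.

Choose $v$ and $w$ as in Lemma \ref{lem:corner}, with $\mathcal F=g(Z)$ and $\delta\sup_Z\|g^{-1}\|<1$. The segment from $g$ to
\[
g_1=g-ww^*gvv^*
\]
consists of invertibles, and $w^*g_1v=0$. The map $t=v^*g_1^{-1}(1-ww^*)+w^*$ satisfies $tg_1v=tw=1$. It follows that the operators
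\[
N_1=(w-g_1v)t\qquad\text{and}\qquad N_0=(v-w)(v^*+w^*)
\]
have square zero, and that $(1+N_0)w=v$ and $(1+N_1)g_1v=w$. So $(1+sN_1)g_1(1+sN_0)$, for $0\leq s\leq1$, is a homotopy through invertibles from $g_1$ to a map $g_2$ with $g_2w=w$.

Put $E=(1-ww^*)H_A$. Both $g_2$ and $g_2^{-1}$ are the identity on $wH_A$. Hence $g_2$ is triangular with respect to $H_A=E\oplus wH_A$, with diagonal entries $\gamma$ and $1$, where $\gamma$ is invertible on $E$. Scaling the off-diagonal entry to zero deforms $g_2$ to $\gamma\oplus1$.

The module $E$ is countably generated, so $wH_A\cong H_A\cong\ell^2(E)\oplus H_A$. It remains to deform $\gamma\oplus1\oplus1\oplus\cdots$ to the identity on $E\oplus\ell^2(E)$. Let $R_\theta$ be the rotation of $E\oplus E$ through the angle $\theta$. The path
\[
(\gamma\oplus1)R_\theta(\gamma^{-1}\oplus1)R_\theta^{-1}\qquad(0\leq\theta\leq\pi/2)
\]
joins $1\oplus1$ to $\gamma\oplus\gamma^{-1}$, and there is a similar path to $\gamma^{-1}\oplus\gamma$. By \eqref{eq:Paschke}, infinite direct sums of copies of these paths are norm-continuous, jointly in $\theta$ and in the point of $Z$. Therefore
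\begin{align*}
\gamma\oplus1\oplus1\oplus\cdots&\simeq\gamma\oplus(\gamma^{-1}\oplus\gamma)\oplus(\gamma^{-1}\oplus\gamma)\oplus\cdots\\
&=(\gamma\oplus\gamma^{-1})\oplus(\gamma\oplus\gamma^{-1})\oplus\cdots\simeq1 .\qedhere
\end{align*}
\end{proof}

\end{document}
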